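\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[hypertexnames=false]{hyperref}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lemma}[prop]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[prop]{Remark}

\newcommand{\A}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\Ga}{\mathbb{G}_a}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\Mbar}{\overline{\mathcal{M}}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Def}{Def}
\DeclareMathOperator{\PGL}{PGL}

\begin{document}
\title[A direct construction of equivariant versal deformations]{A direct construction of equivariant versal deformations of semistable curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
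We give a short proof of the theorem of Alper and Kresch that the stack $\fM_{g,n}$ of prestable curves, $(g,n)\neq(1,0)$, has a representable \'etale neighborhood $[W/\Aut(C)]$, with $W$ affine, at every curve $C$ whose automorphism group is linearly reductive. The variety $W$ is an explicit base change of a versal deformation space of the stabilization of $C$, and the family over $W$ is glued from closures of graphs.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Among algebraic stacks, the quotients of affine schemes by linearly reductive groups are the easiest to work with, and one would like to use them as local models. Alper and Kresch \cite{ak} conjectured that this is possible, in the \'etale topology, for stacks with affine stabilizers near points with linearly reductive stabilizer. Their main theorem confirms the conjecture for the stack $\fM_{g,n}$ of prestable curves.

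\begin{thm}[Alper--Kresch]
\label{thm:main}
Let $k$ be an algebraically closed field and let $(g,n)\neq(1,0)$. Let $C$ be an $n$-pointed prestable curve of genus $g$ over $k$ whose automorphism group scheme $G$ is linearly reductive. Then there are a smooth affine $G$-variety $W$, a fixed point $w\in W(k)$, and an \'etale representable morphism
\[ f\colon [W/G]\to\fM_{g,n} \]
that sends $w$ to $[C]$ and is an isomorphism on stabilizers at $w$.
\end{thm}

The condition $(g,n)\neq(1,0)$ says exactly that $\fM_{g,n}$ has affine stabilizers, as the conjecture requires. Without it the conclusion is false (Remark \ref{rem:genusone}).

We know of two earlier proofs. The one in \cite{ak} compares $\fM_{g,n}$ with stacks of aligned and augmented semi-aligned log structures, using Zariski--Nagata purity. It then descends a quotient presentation along a finite cover and takes a Luna slice. The other proof specializes the general local structure theorem of Alper, Hall, and Rydh \cite[Thm.\ 1.2]{ahr}, which rests on coherent completeness, Tannaka duality, and Artin approximation. Representability in that generality is proved in \cite{ahr2}.

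The proof below uses none of these tools. Its input is the classical theory of nodal and stable curves, and it consists of writing the family down. Let $S$ be a versal deformation space of the stabilization $C'$ of $C$, and let $t_q$ be the parameter that smooths a node $q$ of $C'$. We adjoin one variable $t_e$ for each node $e$ of $C$, subject to the relations
\[ t_q=\prod_{e\mapsto q}t_e. \]
This defines $W$. The components contracted by $C\to C'$ are restored by taking the closure of the graph of the functions $x/(t_1\cdots t_i)$, where $x$ is a coordinate on a branch of $C'$ and $t_1,t_2,\dots$ belong to the successive nodes of $C$ that follow this branch. The closure does not change when these functions are inverted or multiplied by units. For this reason $G$ acts on the family, and automorphisms that exchange nodes or branches need no separate treatment.

The local model is not new. It goes back to Gieseker \cite{gieseker} and to Li's expanded degenerations \cite{li}. Its equations can be found in \cite[\S 1]{ghh}, where they are credited to Wu and where gluing in the \'etale topology is also indicated. The idea that semistable curves arise from stable ones by base change along a multiplication map underlies both \cite{acfw} and \cite{ak}. Related constructions are Cornalba's deformations of spin curves \cite{cornalba} and Fukaya's analytic deformations of unstable curves \cite{fukaya}. What we add is the observation that the construction can be carried out over an affine base with all of $G$ acting, and that this alone proves Theorem \ref{thm:main}.

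In Section \ref{sec:prestable} we reduce the theorem to finding an equivariant family with two properties (Proposition \ref{prop:criterion}). Section \ref{sec:chains} describes the local model, which settles the curves that have no stabilization. In Section \ref{sec:stable} we choose coordinates on the deformation of a stable curve (Proposition \ref{prop:stable}). The proof is completed in Section \ref{sec:proof}.

\subsection*{Conventions}
The field $k$ is algebraically closed, of any characteristic. Markings are omitted from the notation and are respected by automorphisms and deformations. As usual in the definition of $\fM_{g,n}$, the total space of a family is an algebraic space. A \emph{neighborhood} of a closed subscheme $\Sigma\subset Y$ is an \'etale morphism $U\to Y$ that is an isomorphism over $\Sigma$.

\section{Prestable curves}
\label{sec:prestable}

For a prestable curve $C$, let $\widetilde C$ be the normalization, pointed by the preimages of the nodes and markings. We call these preimages \emph{branches}. Thus a node has two branches and a marking has one.

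\subsection{Deformations}
\label{subsec:deformations}
For a node $e$ of $C$, let $L_e$ be the tensor product of the cotangent lines of $\widetilde C$ at the two branches of $e$, and put $V_C=\bigoplus_e L_e^\vee$. We use the following standard facts; see \cite[\S 1]{dm}, \cite{knudsen}, \cite{behrend}, and \cite[Tag 0CBY]{stacks}.

The stack $\fM_{g,n}$ is smooth of dimension $3g-3+n$. The open substack $\Mbar_{g,n}$ of stable curves is Deligne--Mumford, with finite diagonal. The relative singular locus of a family of prestable curves is finite and unramified over the base. \'Etale locally on the source and the base, such a family has the form $xy=t$ near a node, where $t$ is a function on the base. The spaces of first-order deformations fit into an exact sequence
\begin{equation}
\label{eqn:def}
0\to\Def(\widetilde C)\to\Def(C)\to V_C\to 0,
\end{equation}
and for a family of the form $xy=t$ near $e$, the component in $L_e^\vee$ of the Kodaira--Spencer map is $dt$ times a basis vector.

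\subsection{Automorphisms}
\label{subsec:automorphisms}
The infinitesimal automorphisms of $C$ are the vector fields on $\widetilde C$ that vanish at the branches. Hence $\Aut(C)$ is smooth, and its identity component is the product of the connected automorphism groups of the pointed components of $\widetilde C$. A rational component with $0$, $1$, or $2$ branches contributes $\PGL_2$, $\Ga\rtimes\Gm$, or $\Gm$, respectively; in the last case it is called \emph{exceptional}. No other component contributes, unless $C$ is a smooth unpointed curve of genus $1$.

If $\Aut(C)$ is linearly reductive, the factor $\Ga\rtimes\Gm$ cannot occur. So $C$ is either an unpointed line or \emph{semistable}, meaning that every rational component of $\widetilde C$ has at least two branches. For $(g,n)\neq(1,0)$ this leaves three cases:
\begin{itemize}
\item[(A)] $C=\PP^1$ and $n=0$;
\item[(B)] $n=2$ and $C$ is a chain of lines with a marking at each end;
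\item[(C)] $C$ is semistable and $2g-2+n>0$.
\end{itemize}

\subsection{A reduction}
Suppose that a group $G$ acts on a family of curves $\cC\to W$. We say that the action is \emph{faithful on fibers} if, for every geometric point $\bar w$ of $W$, the homomorphism of group schemes $G_{\bar w}\to\Aut(\cC_{\bar w})$ has trivial kernel.

\begin{prop}
\label{prop:criterion}
Let $C$ and $G$ be as in Theorem \ref{thm:main}. Let $\cC\to W$ be a $G$-equivariant family of prestable curves over a smooth affine $k$-scheme, and let $w\in W(k)$ be a fixed point with $\cC_w\cong C$. Suppose that
\begin{itemize}
\item[$\mathrm{(i)}$] the action is faithful on fibers, and
\item[$\mathrm{(ii)}$] the Kodaira--Spencer map $T_wW\to\Def(\cC_w)$ is bijective.
\end{itemize}
Then Theorem \ref{thm:main} holds for $C$.
\end{prop}

\begin{proof}
The family defines $f\colon[W/G]\to\fM_{g,n}$. By (i), $f$ is a monomorphism on all stabilizers, hence representable. At $w$ it gives a closed immersion $G\to\Aut(\cC_w)\cong G$, which is an isomorphism because $G$ is noetherian.

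By (ii), $W\to\fM_{g,n}$ is smooth at $w$. The locus where it is not smooth is closed and $G$-invariant. By linear reductivity, some invariant function vanishes on this locus but not at $w$. We invert this function and pass to the connected component of $w$. Then $f$ is smooth. Since
\[ \dim W-\dim G=\dim\Def(C)-\dim\Aut(C)=\dim\fM_{g,n}, \]
the smooth representable morphism $f$ is \'etale.
\end{proof}

The isomorphism $\cC_w\cong C$ need not be equivariant here. The proof shows that it becomes so after the action is composed with an automorphism of $G$.

\begin{remark}
\label{rem:genusone}
Let $C$ be the unpointed nodal cubic, in characteristic different from $2$. Then $G=\Gm\rtimes\Z/2\Z$ is linearly reductive, but no $f$ as in Theorem \ref{thm:main} exists. Indeed, $W$ would be a smooth curve carrying a smoothing of $C$. The $j$-invariant of this family is $G$-invariant and has a pole at $w$, so $\Gm$ would act trivially on $W$. Representability would then embed $\Gm$ in the automorphism group of a smooth curve of genus $1$, which is proper.
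\end{remark}

\section{Chains of lines}
\label{sec:chains}

\subsection{The local model}
For $m\ge0$, let $P_m\subset(\PP^1)^{m+1}\times\A^m$ be defined, in coordinates $z_0,\dots,z_m$ and $t_1,\dots,t_m$, by
\begin{equation}
\label{eqn:chain}
z_{i-1}=t_iz_i\qquad(1\le i\le m).
\end{equation}
With $z_i=a_i/b_i$, this means $a_{i-1}b_i=t_ib_{i-1}a_i$.

\begin{lemma}
\label{lem:chain}
\leavevmode
\begin{itemize}
\item[$\mathrm{(i)}$] With the sections $z_0=\infty$ and $z_m=0$, the morphism $P_m\to\A^m$ is a family of prestable curves. Each fiber is a chain of lines marked at its ends, with one node for each vanishing $t_i$. Near this node the family is $uv=t_i$, where $u=z_{i-1}$ and $v=1/z_i$.
\item[$\mathrm{(ii)}$] The functions $x=z_0$ and $y=1/z_m$ define projective morphisms
\begin{align}
P_m\cap\{z_0\neq\infty\}&\to\A^1\times\A^m, \label{eqn:marking}\\
P_m\cap\{z_0\neq\infty,\ z_m\neq0\}&\to\{xy=t_1\cdots t_m\}\subset\A^2\times\A^m, \label{eqn:node}
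\end{align}
the second for $m\ge1$. They contract the complete components of the fibers over $\A^m$, and are isomorphisms away from $x=0$ and $x=y=0$, respectively. In each case the source is the closure of the graph, over $t_1\cdots t_m\neq0$, of the functions
\[ z_i=x/(t_1\cdots t_i), \]
where $1\le i\le m$ for \eqref{eqn:marking} and $1\le i<m$ for \eqref{eqn:node}.
\end{itemize}
\end{lemma}

\begin{proof}
On $P_m$, if $z_i\neq\infty$ then $z_{i-1}\neq\infty$. So $P_m$ is covered by the charts
\[ \{z_j\neq\infty\text{ for }j<i,\quad z_j\neq0\text{ for }j\ge i\},\qquad 0\le i\le m+1. \]
Eliminating variables by \eqref{eqn:chain} identifies the first and last charts with $\A^1\times\A^m$, with fiber coordinates $1/z_0$ and $z_m$. It identifies the $i$th chart, $1\le i\le m$, with $\{uv=t_i\}\subset\A^2\times\A^m$. In a fiber, the $i$th equation identifies $z_{i-1}$ with a multiple of $z_i$ if $t_i\neq0$, and says that $z_{i-1}=0$ or $z_i=\infty$ if $t_i=0$. This proves (i) and describes (ii) on fibers.

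Each chart is an affine space in which $t_1\cdots t_m\neq0$ is dense, and there \eqref{eqn:chain} defines the stated graph. Finally, where $x\neq0$ the equations are equivalent to $1/z_i=t_1\cdots t_i/x$, and where $y\neq0$ they are equivalent to $z_i=t_{i+1}\cdots t_m/y$.
\end{proof}

\subsection{Proof in cases (A) and (B)}
\label{subsec:special}
We apply Proposition \ref{prop:criterion}. In case (A), take $\PP^1\to\Spec k$. In case (B), let $C$ have $m$ nodes, so that $G=\Gm^{m+1}$. Take $P_m\to\A^m$, where $(\lambda_0,\dots,\lambda_m)$ multiplies $z_i$ by $\lambda_i$ and $t_i$ by $\lambda_{i-1}/\lambda_i$. The action is faithful on fibers because each $z_i$ takes the value $1$ on each fiber. The Kodaira--Spencer map at $0$ is bijective by \eqref{eqn:def} and Lemma \ref{lem:chain}(i), since $\Def(\widetilde C)=0$.

\section{Coordinates around a stable curve}
\label{sec:stable}

Let $C'$ be a stable curve, $Q$ its set of nodes and markings, and $H\subset\Aut(C')$ a subgroup of order invertible in $k$.

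\begin{prop}
\label{prop:stable}
There are an affine scheme $S$, \'etale over $\Mbar_{g,n}$, and an action of $H$ on the corresponding family $\cC'\to S$ that is faithful on fibers and has $C'$, with its given action, as the fiber over a fixed point $s$. Moreover, we can arrange the following.
\begin{itemize}
\item[$\mathrm{(i)}$] The union of the marked sections and the relative singular locus is a disjoint union of irreducible subschemes $\Sigma_q\ni q$, one for each $q\in Q$. For a node $q$, the scheme $\Sigma_q$ maps isomorphically onto the zero scheme of a function $t_q$ on $S$.
\item[$\mathrm{(ii)}$] Each $\Sigma_q$ has a neighborhood $U_q$ that misses the other $\Sigma_{q'}$ and carries, for each branch $b$ of $q$, a function $x_b$ restricting to a coordinate at $b$. These functions cut out $\Sigma_q$. They define an \'etale morphism from $U_q$ to $\A^1_S$ if $q$ is a marking, and to $\{xy=t_q\}\subset\A^2_S$ if $q$ is a node.
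\item[$\mathrm{(iii)}$] For $h\in H$ and a branch $b$ of $q$, the function $h^*x_{hb}$ is a unit times $x_b$ on some neighborhood of $\Sigma_q$.
\item[$\mathrm{(iv)}$] For a node $q$ with branches $b$ and $b'$, let $\ell_q=dx_b\otimes dx_{b'}\in L_q$. The morphism $\tau\colon S\to V_{C'}$ with $\tau^*\ell_q=t_q$ is smooth and $H$-equivariant.
\end{itemize}
\end{prop}

\begin{proof}
We first ignore $H$. Choose an \'etale morphism $(S_1,s_1)\to(\Mbar_{g,n},[C'])$ with $S_1$ affine, and let $\cC_1\to S_1$ be its family. By \S\ref{subsec:deformations}, after \'etale localization at $s_1$ the singular locus splits into pieces $\Sigma_q\cong\{t_q=0\}$, and each node $q$ lies in an affine \'etale chart $U_q\to\cC_1$ that is \'etale over $\{xy=t_q\}$. After a further \'etale localization this chart has a section over $\Sigma_q$. We delete from $U_q$ the rest of the preimage of $\bigcup_{q'}\Sigma_{q'}$. For a marking, we take a local equation of the section on a small Zariski open set. Thus (i) and (ii) hold over $S_1$, apart from irreducibility.

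To make $H$ act, we use a standard device (cf.\ \cite[\S 6]{lmb}). Let $S$ be the fiber product over $\Mbar_{g,n}$ of copies of $S_1$ indexed by $H$. It is affine and \'etale over $S_1$, and we pull back the data above from one factor. It parametrizes curves $D$ with points $s_a$ of $S_1$ and isomorphisms $\phi_a\colon D\to(\cC_1)_{s_a}$, for $a\in H$. Let $h\in H$ act on $S$, and on its tautological family $\cC'$, by replacing $(s_a,\phi_a)_a$ with $(s_{ah},\phi_{ah})_a$. The point $s$ given by $D=C'$ and $(s_a,\phi_a)=(s_1,a)$ is fixed, and $h$ acts on its fiber as $h$.

Every open set containing $s$ contains an $H$-invariant affine one, so we may shrink $S$ freely. For $h\neq1$, the fixed points of $h$ over which it acts trivially on the fiber form a closed set that misses $s$. Removing these sets makes the action faithful on fibers. By \eqref{eqn:def} we may assume that $\tau$ is smooth, and then that $S$ and the smooth divisors $t_q=0$ are irreducible. Now (i) and (ii) hold, and $h\Sigma_q=\Sigma_{hq}$.

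For a marking, (iii) holds because both functions are equations of $\Sigma_q$. For a node, $h^*t_{hq}=\varepsilon t_q$ with $\varepsilon$ a unit on $S$. So on the smooth neighborhood $U_q\times_{\cC'}h^*U_{hq}$ of $\Sigma_q$ we have
\[ h^*x_{hb}\cdot h^*x_{hb'}=\varepsilon\,x_bx_{b'}. \]
Each of the four coordinates cuts out a smooth divisor containing $\Sigma_q$. These divisors become prime once their components that miss $\Sigma_q$ are deleted. They then agree in pairs, and the pairing can be read off on $C'$. Hence $h^*x_{hb}=\alpha x_b$ and $h^*x_{hb'}=\beta x_{b'}$ for units with $\alpha\beta=\varepsilon$, which proves (iii).

It follows that $h^*\ell_{hq}=\varepsilon(s)\ell_q$. So $h^{-1}\circ\tau\circ h$ pulls $\ell_q$ back to $\varepsilon(s)^{-1}\varepsilon t_q$. The average of these morphisms over $H$ is equivariant, and it pulls $\ell_q$ back to $\varepsilon_qt_q$ for a function with $\varepsilon_q(s)=1$. We shrink $S$ so that the $\varepsilon_q$ are units, and multiply $t_q$ and one of $x_b$, $x_{b'}$ by $\varepsilon_q$. This preserves $\ell_q$ and (i)--(iii), and gives (iv).
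\end{proof}

\section{Proof of Theorem \ref{thm:main}}
\label{sec:proof}

By \S\ref{subsec:special}, only case (C) remains. The stabilization $C\to C'$ contracts chains of exceptional components to nodes and markings of $C'$. The identity component $G^\circ$ of $G$ is the torus that rescales the exceptional components. An automorphism of $C$ that is trivial on $C'$ fixes the points where the chains are attached, so it lies in $G^\circ$. Thus $H=G/G^\circ$ is a subgroup of $\Aut(C')$. It is linearly reductive, so its order is invertible in $k$. We apply Proposition \ref{prop:stable} and let $G$ act on $\cC'\to S$ through $H$.

\subsection{The base}
On an exceptional component, choose a coordinate $z$ that puts the branches at $0$ and $\infty$. The tensor $dz|_0\otimes d(1/z)|_\infty$ is unchanged when $z$ is replaced by $cz$ or $c/z$, so it is canonical. For each node $q$ of $C'$ these tensors give a canonical isomorphism
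\[ L_q\cong\bigotimes_{e\mapsto q}L_e, \]
where $e$ runs over the nodes of $C$ above $q$. Multiplication therefore defines a $G$-equivariant morphism $V_C\to V_{C'}$. We set
\[ W=S\times_{V_{C'}}V_C,\qquad w=(s,0). \]
This is an affine $G$-scheme, smooth over $V_C$, and $w$ is fixed.

Choose a basis vector $t_e$ of each $L_e$, in such a way that $\bigotimes_{e\mapsto q}t_e=\ell_q$ for every node $q$. As functions on $W$ these satisfy $t_q=\prod_{e\mapsto q}t_e$, and $G$ permutes them up to scalars. Let $W^*\subset W$ be the dense open set where no $t_e$ vanishes.

The torus $G^\circ$ acts on $t_e$ by a character $\chi_e$. If $\lambda_1,\lambda_2,\dots$ are suitable scaling characters of the successive components of a chain, the characters of its nodes are $1/\lambda_1,\ \lambda_1/\lambda_2,\dots$. Hence the $\chi_e$ generate the character group of $G^\circ$.

\subsection{The family}
Let $X=\cC'\times_SW$, and let $X_0\subset X$ be the complement of the preimages of the $\Sigma_q$. For $q\in Q$, choose a branch $b$ of $q$ and number the nodes of $C$ above $q$ from $1$ to $m$, starting at $b$. The coordinates of Proposition \ref{prop:stable}(ii), with $x=x_b$, and the functions $t_1,\dots,t_m$ give a smooth morphism from $U_q\times_SW$ to the target of \eqref{eqn:marking} if $q$ is a marking, and of \eqref{eqn:node} if $q$ is a node. Pulling back \eqref{eqn:marking} or \eqref{eqn:node}, we obtain a projective morphism
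\[ Y_q\to U_q\times_SW \]
that is an isomorphism over $X_0$. The scheme $Y_q$ is \'etale over $P_m\times_{\A^m}W$.

Closures commute with smooth base change. So by Lemma \ref{lem:chain}(ii), $Y_q$ is the closure of the graph over $W^*$ of the functions
\begin{equation}
\label{eqn:z}
z_{b,R}=x_b\Big/\prod_{e\text{ between }b\text{ and }R}t_e,
\end{equation}
where $R$ runs over the exceptional components above $q$. If $q$ has a second branch $b'$, then $z_{b',R}=1/z_{b,R}$. Thus $Y_q$ does not depend on the choice of $b$.

The schemes $X_0$ and $U_q\times_SW$ form an \'etale cover of $X$. Since $U_q$ is a neighborhood of $\Sigma_q$ that misses the other $\Sigma_{q'}$, all overlaps of this cover lie over $X_0$, except along the diagonals, which are open. So identity maps provide a descent datum, and $X_0$ and the $Y_q$ glue to an algebraic space $\cC$, proper over $X$.

By Lemma \ref{lem:chain}, $\cC\to W$ is flat, and its fibers arise from those of $X$ by inserting chains of lines at nodes and markings. We lift the marked section through $q$ to the section $z_m=0$ of $Y_q$. Then $\cC\to W$ is a family of $n$-pointed prestable curves of genus $g$. Over $w$ the inserted chains have the same lengths as in $C$, so $\cC_w\cong C$.

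\subsection{The action}

\begin{lemma}
\label{lem:action}
The action of $G$ on $X$ lifts to the pointed family $\cC\to W$.
\end{lemma}

\begin{proof}
Let $\sigma,p\colon G\times X\to X$ be the action and the projection; both are smooth. We need an isomorphism $p^*\cC\cong\sigma^*\cC$ over $G\times X$. The morphism $\cC\to X$ is separated and is an isomorphism over $W^*$, whose preimage is schematically dense in $\cC$. So such an isomorphism is unique and may be constructed \'etale locally. It satisfies the axioms of an action and respects the markings, because it does so over $W^*$.

Over $G\times X_0$ there is nothing to do. Near $\Sigma_q$, and over the component of $G$ that maps to $h\in H$, the two pullbacks are the closures of the graphs of $(z_{b,R})_R$ and $(\sigma^*z_{hb,hR})_R$. Now $\sigma^*x_{hb}$ is a unit times $x_b$ by Proposition \ref{prop:stable}(iii), and $\sigma^*t_{he}$ is a unit times $t_e$. By \eqref{eqn:z}, $\sigma^*z_{hb,hR}$ is a unit times $z_{b,R}$. Rescaling the factors $\PP^1$ by these units identifies the two closures.
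\end{proof}

\subsection{End of the proof}
We check the two conditions of Proposition \ref{prop:criterion}.

(i) Let $\bar w$ be a geometric point of $W$, and let $K$ be the kernel of $G_{\bar w}\to\Aut(\cC_{\bar w})$. The points of $K$ act trivially on $X_{\bar w}$, because $\cC_{\bar w}\to X_{\bar w}$ is surjective and equivariant. The action of $H$ on $\cC'$ is faithful on fibers, so $K$ lies in the open subgroup $G^\circ$. It remains to see that each $\chi_e$ is trivial on $K$. If $t_e(\bar w)\neq0$, this holds because $K$ fixes $\bar w$. If $t_e(\bar w)=0$ and $e$ lies above $q$, then $\Sigma_q$ meets the fiber of $\cC'$ under $\bar w$. So $\cC_{\bar w}$ has a node where the family is $uv=t_e$, as in Lemma \ref{lem:chain}(i). By \eqref{eqn:z}, $u$ and $v$ are eigenfunctions for $G^\circ$. Hence $K$ acts on $du\otimes dv$ at this node through $\chi_e$, and this action is trivial. Therefore $K$ is the trivial group scheme.

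(ii) Let $S_0=\tau^{-1}(0)$, which is also the fiber of $W\to V_C$ over $0$. Since $S$ is \'etale over $\Mbar_{g,n}$, the sequence \eqref{eqn:def} for $C'$ gives $T_sS_0\cong\Def(\widetilde{C'})$. The local equations $uv=t_e$ show that the composite
\[ T_wW\to\Def(\cC_w)\to V_{\cC_w} \]
has components $dt_e$. So it is surjective, with kernel $T_sS_0$. Over $S_0$, the pointed normalization of $\cC$ is the disjoint union of that of $\cC'$ and of two-pointed lines, which have no deformations. Hence $T_sS_0$ maps isomorphically onto $\Def(\widetilde{\cC_w})=\Def(\widetilde{C'})$. By \eqref{eqn:def}, the Kodaira--Spencer map is bijective.

Theorem \ref{thm:main} now follows from Proposition \ref{prop:criterion}. \qed

\end{document}
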